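\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem*{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\begin{center}
{\Large\bf Deformed quantum Calogero-Moser problems:\\[1ex]
a short proof of the Sergeev-Veselov theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small {\bf Abstract.} An elementary self-contained proof is given of the
theorem of Sergeev and Veselov that the algebra $\Lambda_{R,B}$ of a classical
generalized root system is realized, for generic values of the deformation
parameter, by quantum integrals of the deformed Calogero-Moser-Sutherland
problem. The Jack polynomials used in earlier proofs are replaced by a
dimension count, and the Harish-Chandra images of the integrals are found from
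a telescoping product. Both classical series are covered, together with their
rational limits.}

\section{Introduction}

The quantum Calogero-Moser-Sutherland (CMS) problem \cite{C,S} is an integrable
system of equal particles with the pair potential $\sin^{-2}$. It has an
integrable analogue for every root system \cite{OP,HO}, and Chalykh, Feigin and
Veselov \cite{CFV} found integrable deformations with less symmetry. Sergeev
and Veselov \cite{SV} attached such deformations to the generalized root
systems of Lie superalgebras. For the two classical series they are defined as
follows.

Let $n,m\ge1$, $N=n+m$ and $k\neq0$. Let $V$ be the complex vector space with
basis $e_1,\dots,e_N$ and the bilinear form $B$ given by
$$
(e_i,e_j)=\kappa_i\delta_{ij},\qquad \kappa_i=1\ \ (i\le n),\qquad
\kappa_i=k\ \ (i>n).
$$
The system $R$ of type $A(n-1,m-1)$ has the positive roots $e_i-e_j$, $i<j$.
The system of type $BC(n,m)$ has the positive roots $e_i\pm e_j$, $i<j$, and
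$e_i$, $2e_i$. The roots $\pm e_i\pm e_j$ of $R$ with $i\le n<j$ are called
{\it imaginary}. The reflections in the other roots generate the group $W_0$,
which is $S_n\times S_m$, extended in type $BC$ by all sign changes. The
multiplicities are determined by
\begin{equation}\label{mult}
m_{e_i\pm e_j}=\frac{k}{\kappa_i\kappa_j},\qquad \kappa_i\,m_{e_i}=a,\qquad
\kappa_i\,(2m_{2e_i}+1)=b,
\end{equation}
where $a,b$ are arbitrary ($a=p$, $b=2q+1$ in the notation of \cite{SV}). As in
\cite{SV}, the remaining classical systems are regarded as $BC(n,m)$ with some
multiplicities equal to zero. The {\it deformed CMS operator} is
$$
\mathcal L_\omega=-\Delta+\sum_{\alpha\in R_+}
\frac{\omega^2\,m_\alpha(m_\alpha+2m_{2\alpha}+1)(\alpha,\alpha)}
{\sin^2\omega(\alpha,x)},
$$
where $\Delta$ is the Laplacian of $B$ and $m_{2\alpha}=0$ if
$2\alpha\notin R$. Its rational limit is denoted by $\mathcal L_0$.

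Let $\Lambda^\omega$ be the algebra of $W_0$-invariant polynomials $P(\lambda)$
on $V$ such that for each imaginary root $\alpha$
\begin{equation}\label{quasi}
P(\lambda+\omega\alpha)=P(\lambda-\omega\alpha)\quad\text{whenever}\quad
(\alpha,\lambda)=0.
\end{equation}
For $\omega=0$ this equality is replaced by $\partial_\alpha P=0$. The
polynomial $\lambda^2=(\lambda,\lambda)$ belongs to all these algebras. We
prove the main result of \cite{SV} in the following form.

\begin{mainthm}
Let $R$ be of type $A(n-1,m-1)$ or $BC(n,m)$, and let $k\ne0$ be any complex
number other than a positive rational. Then for all $a,b,\omega\in\mathbb C$
there is a monomorphism $\chi$ from $\Lambda^\omega$ into the algebra of
differential operators on $V$ with $\chi(\lambda^2)=\mathcal L_\omega$.
\end{mainthm}

The algebra $\Lambda_{R,B}$ of \cite{SV} is $\Lambda^{1/2}$. The operators
$\mathcal L_{1/2}$ and $\mathcal L_1$ differ by a constant factor and the
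scaling $x\to2x$, and are identified there in this way. The condition on $k$ is
the genericity condition of \cite[Theorem 2]{SV}.

The original proof has three parts. The integrals are defined by a recursion
and shown to commute by a long calculation. A second induction shows that their
Harish-Chandra images satisfy (\ref{quasi}). Finally, super-Jack polynomials
are used to prove that the deformed Newton sums generate $\Lambda^0$.

Sergeev and Veselov later obtained the integrals by restriction from infinitely
many variables \cite{SV05,SV09}. Their simplest construction \cite{SV15} uses
Dunkl operators at infinity and leads to a deformed version of the quantum Lax
pair of Ujino, Hikami and Wadati \cite{UHW}. Closest to the present paper are
\cite[Section 2]{SV17} and \cite[Section 3]{Ser}, where in type $A$ the Lax
pair is combined with the Harish-Chandra homomorphism, whose image is taken
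from \cite{SV}. As far as we know, all earlier proofs in the trigonometric case
depend on Jack polynomials to identify this image. In the rational case Berest
and Chalykh \cite{BC} have a different and more general approach, based on
shift operators and Cherednik algebras.

Our main observation is that no basis of $\Lambda^0$ has to be constructed.
Setting the last variable to zero lowers $m$ by one, and the kernel of this map
has an easy upper bound in each degree. Summed over all $m$, these bounds give
exactly the number of partitions, and for large $m$ the Newton sums already
supply that many independent polynomials. So all the maps are surjective, and
generation descends from large $m$ to every $m$. The second simplification is
that the Harish-Chandra images of all the integrals come from one telescoping
product. Type $BC$ differs from type $A$ only in that the spectral parameter
becomes a $2\times2$ matrix. We use no Dunkl operators and no Jack polynomials,
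and no result of the papers above is assumed.

The paper is arranged as follows. In Section 2 we check the Lax equation for
both series at once. In Section 3 we compute the Harish-Chandra images, and in
Section 4 we show that the Newton sums generate $\Lambda^0$. The Theorem is
deduced in Section 5.

\section{Lax pair and quantum integrals for classical series.}

We use the coordinates $x_i=(e_i,x)$, $\lambda_i=(e_i,\lambda)$, and write
$\partial_i=\kappa_i\,\partial/\partial x_i$ for the derivative along $e_i$.
It is convenient to work with the hyperbolic operator
$$
H=\Delta+U,\qquad U=-\sum_{\alpha\in R_+}
\frac{m_\alpha(m_\alpha+2m_{2\alpha}+1)(\alpha,\alpha)}{\sinh^2(\alpha,x)}.
$$
Put $c_i=k/\kappa_i$, so that for every $i$
\begin{equation}\label{key}
\kappa_i+c_i=k+1.
\end{equation}
Let $I=\{1,\dots,N\}$ in type $A$ and $I=\{\pm1,\dots,\pm N\}$ in type $BC$.
In the latter case $e_{-i}=-e_i$, so $x_i,\lambda_i,\partial_i$ change sign
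with $i$, while $\kappa_i,c_i$ do not. Put
$$
f(y)=\coth y,\qquad w(y)=a f(y)+(b-k-1)f(2y).
$$
Then $f'=1-f^2$ and $f''=-2ff'$, and $w$ is a linear combination of $\coth$ and
$\tanh$. For $g=\coth$ and for $g=\tanh$ we have the addition formula
\begin{equation}\label{add}
\bigl(g(y)\pm g(z)\bigr)f(y\pm z)=1\pm g(y)g(z).
\end{equation}

Define the $I\times I$ matrices $F$ and $M$ by
$$
F_{ij}=c_jf(x_i-x_j)+\delta_{j,-i}\,w(x_i),\qquad
M_{ij}=2c_jf'(x_i-x_j)+\delta_{j,-i}\,w'(x_i)\qquad(i\ne j),
$$
$F_{ii}=0$ and $M_{ii}=-\sum_{j\ne i}M_{ij}$. In type $A$ all terms involving
the index $-i$ are absent, here and below. Note that
\begin{equation}\label{sym}
c_iF_{ij}=-c_jF_{ji},\qquad c_iM_{ij}=c_jM_{ji}.
\end{equation}
Let $\mathbf c$ be the row $(c_i)$ and $\mathbf 1$ the column of ones, and set
$$
L=\operatorname{diag}(\partial_i)+F,\qquad J_r=\mathbf c\,L^r\,\mathbf 1 .
$$
This construction is due to Sergeev and Veselov \cite{SV15}. We include a full
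verification.

\begin{theorem}\label{T1}
For any $k\neq0$ the operators $J_r$ commute with $H$.
\end{theorem}

It follows from the Lax equation, in which $H$ is viewed as a scalar matrix.

\begin{proposition}\label{P1}
$[H+M,L]=0$.
\end{proposition}

\begin{proof}
Denote the commutator by $C$. For $i\ne j$ we have
$$
C_{ij}=\Bigl([\Delta,F_{ij}]+M_{ij}\partial_j-\partial_i\circ M_{ij}\Bigr)
+(M_{ji}-M_{ij})F_{ij}+\sum_{l\ne i,j}T_l,
$$
$$
T_l=(M_{jl}-M_{il})F_{ij}+M_{il}F_{lj}-F_{il}M_{lj}.
$$
Write $F_{ij}=g(x_i-x_j)$, so that $M_{ij}=2g'(x_i-x_j)$. The first bracket
equals $(\kappa_j-\kappa_i)g''$ and the next term equals $(c_j-c_i)g''$ (both
vanish if $j=-i$). They cancel by (\ref{key}).

Put $X=f(x_i-x_l)$ and $Y=f(x_l-x_j)$. The part of $T_l$ free of $w$ is
$$
2c_jc_l\bigl[(X^2-Y^2)f(x_i-x_j)+(1-X^2)Y-X(1-Y^2)\bigr].
$$
It vanishes because $(X+Y)f(x_i-x_j)=1+XY$.

If $j=-i$, the terms with $w$ add up to
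$w(x_i)\sum_{l\ne\pm i}(M_{-i,l}-M_{il})$, which is zero since
$M_{-i,l}=M_{i,-l}$. If $j\ne-i$, they come from $l=-i$ and $l=-j$. With
$w_i=w(x_i)$ and $f_\pm=f(x_i\pm x_j)$ their sum is
\begin{multline*}
-c_j\bigl[(w_i'-w_j')f_-+(w_i'+w_j')f_++2(w_i+w_j)f_+'\bigr]\\
=-c_j\Bigl(\frac{\partial}{\partial x_i}+\frac{\partial}{\partial x_j}\Bigr)
\bigl[(w_i-w_j)f_-+(w_i+w_j)f_+\bigr].
\end{multline*}
The last bracket is linear in $w$, and by (\ref{add}) it equals $2$ for
$w=\coth$ and for $w=\tanh$. Hence $C_{ij}=0$.

On the diagonal, (\ref{sym}) gives
$$
C_{ii}=-\partial_i(U)+\sum_{l\ne i}
\Bigl(\partial_i(M_{il})-2\frac{c_i}{c_l}F_{il}M_{il}\Bigr).
$$
By (\ref{mult}) the part of $U$ depending on $x_i$ is
$$
\sum_{l\ne\pm i}\frac{2(k+1)c_l}{\kappa_i}\,f'(x_i-x_l)+U_i(x_i),
$$
where $U_i$ comes from the roots $e_i$ and $2e_i$. So each $l\ne\pm i$
contributes $2c_l(-k-1+\kappa_i+c_i)f''(x_i-x_l)=0$ to $C_{ii}$. For $l=-i$ put
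$\phi(x_i)=F_{i,-i}$. Then $M_{i,-i}=\phi'(x_i)$, and by (\ref{mult}) and
(\ref{key})
$$
\phi(y)=\kappa_i\bigl(m_{e_i}f(y)+2m_{2e_i}f(2y)\bigr).
$$
Since $2f(y)f(2y)=2-f'(y)$, we get
$U_i=\phi'-\phi^2/\kappa_i+\mathrm{const}$. The remaining contribution is
therefore $-\kappa_i(U_i-\phi')'-2\phi\phi'=0$.
\end{proof}

We have $M\mathbf 1=0$ by definition, and so $\mathbf cM=0$ by (\ref{sym}).
Hence
$$
HJ_r=\mathbf c\,(H+M)L^r\,\mathbf 1=\mathbf c\,L^r(H+M)\,\mathbf 1=J_rH,
$$
which proves Theorem \ref{T1}.

\section{Harish-Chandra homomorphism.}

Let $\mathcal D$ be the algebra generated by the $\partial_i$ and the functions
$\coth(\alpha,x)$, $\alpha\in R$. In the chamber $x_1>\dots>x_N>0$ each
$D\in\mathcal D$ has a unique expansion
$$
D=\sum_\mu e^{-2(\mu,x)}D_\mu(\partial_1,\dots,\partial_N),
$$
where the $D_\mu$ are polynomials and $\mu$ runs over the sums of positive
roots, including $\mu=0$. The {\it Harish-Chandra homomorphism} is
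$\varphi(D)=D_0(\lambda)$. It sends $\partial_i$ to $\lambda_i$ and
$\coth(\alpha,x)$ to $1$ for $\alpha\in R_+$. In particular
$\varphi(H)=\lambda^2$. Let $\mathcal Z$ be the centralizer of $H$ in
$\mathcal D$.

\begin{theorem}\label{T2}
For any $k\ne0$ the homomorphism $\varphi$ is injective on $\mathcal Z$, and
$\varphi(J_r)\in\Lambda^1$ for all $r$.
\end{theorem}

Injectivity follows by the classical argument (cf.\ \cite{HO}). For
$0\neq D\in\mathcal Z$ choose $\mu$ of least height with $D_\mu\ne0$. Since $U$
has no constant term, the coefficient of $e^{-2(\mu,x)}$ in $[H,D]$ is
$\bigl((\lambda-2\mu)^2-\lambda^2\bigr)D_\mu(\lambda)$. It must vanish, so
$\mu=0$ and $\varphi(D)\ne0$. In particular $\mathcal Z$ is commutative.

For the second claim we introduce the polynomials
$$
\pi_l(\lambda)=\sum_{i=1}^N\int_{\lambda_i-c_i}^{\lambda_i+c_i}y^l\,dy,
\qquad l\ge0.
$$
They are symmetric in each of the two groups of variables, and for even $l$
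they are even in each variable. Let $\alpha=e_i-e_j$ with $i\le n<j$, and let
$\lambda_i=\lambda_j=z$. The $i$-th and $j$-th coordinates of
$\lambda\pm\alpha$ are $z\pm1$ and $z\mp k$, while $c_i=k$ and $c_j=1$. For
either sign the two corresponding integrals join into the integral from
$z-k-1$ to $z+k+1$. Every imaginary root is $W_0$-conjugate to such an $\alpha$
or to its negative. Thus $\pi_l\in\Lambda^1$ for all $l$ in type $A$, and for
even $l$ in type $BC$. It remains to prove the following.

\begin{proposition}\label{P2}
Each $\varphi(J_r)$ is a polynomial in the $\pi_l$. In type $BC$ only even $l$
are needed.
\end{proposition}

\begin{proof}
We work with formal series in $u^{-1}$. Put
$v=(u-\varphi(L))^{-1}\mathbf 1$ and
$$
G=\sum_{i\in I}c_iv_i=\sum_{r\ge0}\varphi(J_r)u^{-r-1},\qquad
\Pi(u)=\prod_{i=1}^N\frac{u-\lambda_i+c_i}{u-\lambda_i-c_i}
=\exp\sum_{l\ge0}\pi_lu^{-l-1}.
$$
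In type $A$ we have $\varphi(F_{ij})=c_j$ for $j>i$ and $\varphi(F_{ij})=-c_j$
for $j<i$. The equations for $v$ are therefore
$$
(u-\lambda_i)v_i=G+1-c_iv_i-2\sum_{j=1}^{i-1}c_jv_j .
$$
In terms of $S_i=G+1-2\sum_{j=1}^ic_jv_j$ they say that
\begin{equation}\label{tele}
S_{i-1}=(u-\lambda_i+c_i)v_i,\qquad S_i=(u-\lambda_i-c_i)v_i .
\end{equation}
Hence $S_0=\Pi(u)S_N$, that is, $(1+G)/(1-G)=\Pi(u)$. This proves the claim in
type $A$.

In type $BC$ put $\gamma=\lim_{y\to+\infty}w(y)$. For $i>0$ the $i$-th equation
and the negative of the $(-i)$-th equation are
\begin{align*}
(u-\lambda_i)v_i-\gamma v_{-i}&=G+1-c_iv_i-2\sum_{j=1}^{i-1}c_jv_j,\\
(-u-\lambda_i)v_{-i}-\gamma v_i&=G-1-c_iv_{-i}-2\sum_{j=1}^{i-1}c_jv_{-j}.
\end{align*}
So (\ref{tele}) remains true if $u$, $v_i$ and $S_i$ are replaced by
$$
K=\begin{pmatrix}u&-\gamma\\-\gamma&-u\end{pmatrix},\qquad
\mathbf v_i=\begin{pmatrix}v_i\\v_{-i}\end{pmatrix},\qquad
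\mathbf S_i=\begin{pmatrix}G+1\\G-1\end{pmatrix}-2\sum_{j=1}^ic_j\mathbf v_j ,
$$
and $\mathbf S_0=\Pi(K)\mathbf S_N$. The two entries of $\mathbf S_N$ have sum
zero. Also $K^2=u^2+\gamma^2$ is a scalar, so $K^{-1}=O(u^{-1})$ and the
$\pi_l$ with odd $l$ contribute only a scalar factor to $\Pi(K)$. Therefore
$\mathbf S_0$ is proportional to
$$
\begin{pmatrix}E_1\\-E_2\end{pmatrix}
=\exp\Bigl(\sum_{l\ \mathrm{even}}\pi_lK^{-l-1}\Bigr)
\begin{pmatrix}1\\-1\end{pmatrix}.
$$
Here $E_1$ and $E_2$ are series $1+O(u^{-1})$ whose coefficients are
polynomials in the $\pi_l$ with even $l$. The coefficients of
$G=(E_1-E_2)/(E_1+E_2)$ are then such polynomials too.
\end{proof}

\begin{remark}
Products of this kind go back to the formulas of Perelomov and Popov \cite{PP}
for the eigenvalues of Casimir operators. Nazarov and Sklyanin \cite{NS} found
one for the resolvent of a Lax matrix in the theory of Jack functions.
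\end{remark}

\section{Algebra $\Lambda^0$ and deformed Newton sums.}

Write $s_i=\lambda_i$ for $i\le n$ and $t_j=\lambda_{n+j}$ for $j\le m$. In
type $A$ the algebra $\Lambda^0$ consists of the polynomials $P(s,t)$ which are
symmetric in $s$ and in $t$ and satisfy, for all $i$ and $j$,
\begin{equation}\label{inf}
\frac{\partial P}{\partial s_i}=k\,\frac{\partial P}{\partial t_j}
\quad\text{whenever}\quad s_i=t_j .
\end{equation}
It contains the {\it deformed Newton sums}
$p_r=\sum_is_i^r+k^{-1}\sum_jt_j^r$. The next statement is
\cite[Theorem 2]{SV}, and the case $k=-1$ is due to Stembridge \cite{St}.

\begin{theorem}\label{T3}
Let $k\notin\mathbb Q_{\ge0}$. Then $\Lambda^0$ is generated by the $p_r$,
$r\geq1$, in type $A$, and by the $p_r$ with even $r$ in type $BC$.
\end{theorem}

In type $BC$ a $W_0$-invariant polynomial has the form
$Q(s_1^2,\dots,t_m^2)$. By the chain rule it lies in $\Lambda^0$ exactly when
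$Q$ satisfies (\ref{inf}). So it is enough to consider type $A$.

We fix $n$ and a degree $d$, and let $m\ge0$ vary. Let $A_m$ be the component
of $\Lambda^0$ of degree $d$, and let $\rho_m:A_m\to A_{m-1}$ be the
substitution $t_m=0$. Let $h_m$ be the number of partitions $\nu$ of $d$ with
$\nu_{n+1}=m$. Then $h=\sum_mh_m$ is the number of all partitions of $d$. The
space $A_0$ consists of symmetric polynomials in $n$ variables, so
$\dim A_0=h_0$. We need the following refinement of the upper bound in
\cite[Proposition 2]{SV}.

\begin{proposition}\label{P3}
If $k\notin\mathbb Q_{\ge0}$, then $\dim\ker\rho_m\le h_m$ for all $m\ge1$.
\end{proposition}

We begin with a single variable $s$.

\begin{lemma}
Let $k\notin\mathbb Q_{\ge0}$. If a non-zero polynomial $P(s,t_1,\dots,t_m)$
satisfies (\ref{inf}) and is divisible by $t_1\cdots t_m$, then
$\deg_sP\ge m$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Write
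$P=\sum P_{ij}s^it_m^j$, where the $P_{ij}$ are polynomials in
$t_1,\dots,t_{m-1}$. Condition (\ref{inf}) for $t_m$ says that
\begin{equation}\label{coef}
\sum_{i+j=l}(i-kj)P_{ij}=0\qquad\text{for every } l.
\end{equation}
Let $j\ge1$ be the degree of $P$ in $t_m$. The coefficient of $t_m^j$ satisfies
the assumptions with $m-1$ in place of $m$, so $P_{ij}\ne0$ for some
$i\ge m-1$. Since $i-kj\ne0$, the sum (\ref{coef}) with $l=i+j$ contains
another non-zero $P_{i'j'}$. As $j$ is maximal, $j'<j$, and hence $i'\ge m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P3}]
A non-zero $P\in\ker\rho_m$ is divisible by $t_m$, and by symmetry by
$t_1\cdots t_m$. Let $s^\sigma t^\tau$ be its leading monomial in the
lexicographic order with $s_1>\dots>s_n>t_1>\dots>t_m$. By symmetry $\sigma$
and $\tau$ are partitions, and $\tau$ has exactly $m$ non-zero parts.

The coefficient of $s_1^{\sigma_1}\cdots s_{n-1}^{\sigma_{n-1}}$ in $P$ is a
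polynomial in $s_n,t_1,\dots,t_m$ of degree $\sigma_n$ in $s_n$. The Lemma
applies to it and gives $\sigma_n\ge m$. Let $\tau'$ be the partition conjugate
to $\tau$, so that $\tau'_1=m$. Then
$\nu=(\sigma_1,\dots,\sigma_n,\tau'_1,\tau'_2,\dots)$ is a partition of $d$
with $\nu_{n+1}=m$, and it determines $\sigma$ and $\tau$. So the elements of
$\ker\rho_m$ have at most $h_m$ different leading monomials.
\end{proof}

We can now prove Theorem \ref{T3}. Take any $m'\ge\max(m,d)$. The $h$ products
$p_\nu=p_{\nu_1}p_{\nu_2}\cdots$ with $|\nu|=d$ are linearly independent in
$A_{m'}$, because at $s=0$ they are non-zero multiples of the products of
ordinary power sums in $m'\ge d$ variables. Therefore
$$
h\ \le\ \dim A_{m'}\ \le\ \dim A_0+\sum_{j=1}^{m'}\dim\ker\rho_j\ \le\
\sum_{j=0}^{m'}h_j\ \le\ h ,
$$
and equality holds throughout. The first equality means that the $p_\nu$ span
$A_{m'}$. The second means that $\rho_1,\dots,\rho_{m'}$ are all surjective.
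These maps send $p_\nu$ to $p_\nu$, so the $p_\nu$ span $A_m$. Theorem
\ref{T3} is proved.

\section{Proof of the main theorem.}

From now on $k\notin\mathbb Q_{\geq0}$, and in type $BC$ the index $r$ is even.
Give $p_r$ and $J_r$ the weight $r$. The principal symbol of $J_r$ and the
highest term of $\varphi(J_r)$ are both equal to $\sum_{i\in I}c_i\lambda_i^r$.
This is $kp_r$ in type $A$ and $2kp_r$ in type $BC$.

Let $P\in\Lambda^1$ have degree $d$ and highest term $P_d$. The part of degree
$d-1$ of $P(\lambda+\alpha)-P(\lambda-\alpha)$ is $2\partial_\alpha P_d$, so
$P_d\in\Lambda^0$. By Theorem \ref{T3} there is a polynomial in the
$\varphi(J_r)$ of weight $d$ with the highest term $P_d$. It lies in
$\Lambda^1$ by Theorem \ref{T2}, and subtracting it from $P$ lowers the degree.
By induction $P=\varphi(D_P)$, where $D_P$ is a polynomial in the $J_r$ of
weight at most $d$ with principal symbol $P_d$.

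By Theorem \ref{T1} we have $D_P\in\mathcal Z$, and $\varphi$ is injective on
$\mathcal Z$. Hence $P\mapsto D_P$ is a monomorphism of algebras, and
$D_{\lambda^2}=H$.

Let $D^\omega$ denote the operator $D$ after the change of variables
$x\to\sqrt{-1}\,\omega x$, so that $\omega^2H^\omega=\mathcal L_\omega$. For
$\omega\ne0$ the substitution $P\mapsto P(\omega\lambda)$ is an isomorphism
$\Lambda^\omega\to\Lambda^1$, and the required monomorphism is
$$
\chi(P)=\bigl(D_{P(\omega\lambda)}\bigr)^\omega .
$$

For the rational case, let $Q\in\Lambda^0$ be homogeneous of degree $d$. By
Theorems \ref{T2} and \ref{T3} it is the highest term of some $P\in\Lambda^1$.
Put
$$
\chi(Q)=\lim_{\omega\to0}\omega^d(D_P)^\omega .
$$
The entries of $\omega L^\omega$ have limits, and hence so do the operators
$\omega^rJ_r^\omega$. Thus the limit above exists, and it is unchanged if a
polynomial of lower degree from $\Lambda^1$ is added to $P$. So $\chi$ is well
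defined and extends to a homomorphism on $\Lambda^0$ with
$\chi(\lambda^2)=\mathcal L_0$. It is injective because $\chi(Q)$ has the
leading part $Q(-\sqrt{-1}\,\partial)$. This completes the proof.

\begin{remark}
In type $A$ one may replace $V$ by the span $V'$ of the roots, provided $B$ is
non-degenerate on it. Extend the polynomials from $V'$ to $V$ by the orthogonal
projection. The coefficients of $\chi(P)$ depend only on the differences
$x_i-x_j$, so $\chi(P)$ acts on the functions constant along $V'^\perp$. This
gives the Theorem for $V'$, injectivity being again visible on the leading
parts.
\end{remark}

\section*{Concluding remarks.}

The genericity of $k$ was used at one point only, in the inequality
$i-kj\ne0$ in the Lemma. The commutativity of the integrals and the inclusion
$\varphi(J_r)\in\Lambda^1$ hold for all $k\ne0$. The count in Section 4 also
gives $\dim A_m=h_0+\dots+h_m$, the number of partitions of $d$ with
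$\nu_{n+1}\le m$, and so recovers the Poincar\'e series found in \cite{SV}.
Like the theorem of \cite{SV}, our argument is confined to the classical series
and says nothing about the three exceptional systems.

\end{document}
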